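\documentclass[oneside,a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem,hyperref}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[subsection]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\setlist[enumerate]{label=(\roman*)}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
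\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\Fil}{\mathrm{Fil}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\an}{\mathrm{an}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\Br}{\mathrm{Bar}}
\newcommand{\CE}{\mathrm{CE}}
\newcommand{\tld}{\widetilde}
\newcommand{\ctr}{\mathbin{\lrcorner}}

\title[The Drinfeld realization: a short proof]{On the Drinfeld realization of a universal filtered $(\varphi,N)$-module: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fix an integer $n\geq 2$ and a finite extension $K$ of $\Q_p$. Qian proved that the morphisms from a shift of the dual locally analytic Steinberg representation of $\mathrm{PGL}_n(K)$ to the de Rham complex of the Drinfeld space form a universal filtered $(\varphi,N)$-module. We give a short proof of this theorem, for all $n$, all $K$ and all splittings of the de Rham complex, including the identification of the submodule attached to top degree forms. The Hodge filtration is located by means of the Euler sequence and one Chern--Simons form. Neither the Coxeter filtration nor the Jordan--H\"older series of the spaces of differential forms is used. Qian's dimension formula for the first non-vanishing cohomology of locally analytic generalized Steinberg representations is obtained on the way.
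\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Historical background}
Schneider and Stuhler \cite{SS91} showed that the cohomology groups of the Drinfeld space are dual to smooth generalized Steinberg representations. Dat \cite{Dat06} found that the $\ell$-adic cohomology complex also records the monodromy operator on the Galois side. With $p$-adic coefficients one wants to see the Hodge filtration as well, and since Breuil's work \cite{Bre04} on $\mathscr{L}$-invariants one looks for it in extension groups involving the locally analytic Steinberg representation. Schraen did this for $\mathrm{GL}_2(K)$ in \cite{Schr10} and for $\mathrm{GL}_3(\Q_p)$ in \cite[Prop.~6.21]{Schr11}. In higher rank, the relevant groups $\Ext^1$ were studied by Ding \cite{Ding19} and Gehrmann \cite{Geh21}, and the higher groups by Qian \cite{Qia22,Qia25}.

The main theorem of \cite{Qia25} extends Schraen's result to all $n$ and $K$. Its proof there, the only one known to us, has three long parts.
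\begin{itemize}
\item The spectral sequence of the Tits resolution is computed through a combinatorial theory of atomic tuples, and is shown to degenerate in low degrees by means of relative Lie algebra conditions.
\item A filtration indexed by partial Coxeter elements is built from the layers of the Steinberg representations, and is compared with cup products.
\item The Hodge filtration is located relative to this filtration, using the structure of the de Rham complex and the $\Ext$-computations of Breuil and Qian \cite{BQ24}.
\end{itemize}
We replace the first part by two short arguments and the other two by a direct computation with differential forms. No result of \cite{Qia22}, \cite{Qia25} or \cite{BQ24} is used.

\subsection{Some notation}
Let $E$ be a finite extension of $\Q_p$ containing the Galois closure of $K$, and fix $\iota:K\hookrightarrow E$. Lie algebras and vector bundles are extended to $E$ along $\iota$. Put $G=\mathrm{PGL}_n(K)$, $\fg=\mathrm{Lie}(G)$, $r=n-1$ and $\Delta=[1,r]$. Let $D(G)$ and $D^\infty(G)$ be the algebras of locally $K$-analytic and of smooth distributions with values in $E$, and let $\cM(G)$ be the bounded derived category of abstract $D(G)$-modules. Unadorned $\Hom$ and $\Ext$ groups between $D(G)$-modules are taken in $\cM(G)$. The trivial module is written $E$.

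The group $\mathrm{GL}_n(K)$ acts on the space $W=\langle z_1,\dots,z_n\rangle$ of linear forms on $\bP^r$ by $gz_j=\sum_i g_{ij}z_i$. For $C\subseteq\Delta$, let $P^C\subseteq G$ be the stabilizer of the subspaces $\langle z_1,\dots,z_c\rangle$ for $c\in C$. Let $L^C$ be its block diagonal Levi subgroup, and $\fp^C,\fl^C$ the Lie algebras. The first block has size
\[m(C)=\min(C\cup\{n\}).\]
For $\ast\in\{\an,\infty\}$ and $J\subseteq\Delta$ put
\[i^\ast(C)=(\mathrm{Ind}_{P^C}^G1)^\ast,\qquad \St_J^\ast=i^\ast(J)\Big/\sum_{C\subsetneq J}i^\ast(C),\qquad X_J=(\St_J^\an)^\vee .\]
Thus $\St^\an_\Delta$ is the locally analytic Steinberg representation. Our $\St_J^\ast$ is the representation $V^\ast_{\Delta\setminus(n-J)}$ of \cite{Qia25}.

Let $\bH\subset\bP^r$ be the complement of the $K$-rational hyperplanes and $\Omega^\bullet$ its complex of global differential forms. Write $Z^q$ for the closed $q$-forms, $B^q$ for the exact ones, and $\cH^q=Z^q/B^q$.

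\subsection{Main results}
The complex $\Omega^\bullet$ splits in $\cM(G)$ (see \cite{Dat06} and \cite[\S6.1]{Schr11}). Choose any isomorphism
\[s=(s_k)_k:\Omega^\bullet\xrightarrow{\ \sim\ }\bigoplus_{k=0}^r\cH^k[-k].\]
Let $\varphi$ act on $\cH^k[-k]$ by $p^k$, and let $N$ be a sum of arbitrary non-zero maps $\cH^{k+1}[-k-1]\to\cH^k[-k]$ for $0\leq k<r$. Through $s$, these operators act on
\[\bD=\Hom(X_\Delta[-r],\Omega^\bullet)\qquad\text{and}\qquad\bD^\flat=\Hom(\Omega^r[-r],\Omega^\bullet).\]
In both spaces, $\Fil^q$ consists of the maps that factor through the naive truncation $\sigma_{\geq q}\Omega^\bullet\to\Omega^\bullet$.

On the Galois side, let $\cR(\delta)$ be the rank one $(\varphi,\Gamma)$-module over the Robba ring attached to a character $\delta$ of $K^\times$. Put $|\cdot|=|N_{K/\Q_p}(\cdot)|_p$, $z=\iota$ and $\theta=|\cdot|z$. The \emph{universal de Rham extension} of a de Rham $(\varphi,\Gamma)$-module $\cD$ by $\cR(\delta)$ is the tautological extension of $\cD$ by $\Ext^1_g(\cD,\cR(\delta))^\vee\otimes_E\cR(\delta)$, where $\Ext^1_g$ denotes de Rham extensions. Starting from $\cR(1)$, take successive universal de Rham extensions by $\cR(\theta^i)$ for $i=1,\dots,r$, and call the result $\cD_r$. Define $\cD_r^\flat$ in the same way from the $\cR(|\cdot|^iz^r)$.

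\begin{thm}[{\cite[Thm.~1.3.12, 1.3.15, 7.3.9]{Qia25}}]\label{thm: main}
For every $n\geq2$, every $K$ and every choice of $s$ and $N$, the following hold.
\begin{enumerate}
\item The maps $\Hom(X_\Delta[-r],\sigma_{\geq q}\Omega^\bullet)\to\bD$ are injective, and there is an isomorphism of filtered $(\varphi,N)$-modules
\[\bD\cong D_\dR(\cD_r\otimes\cR(\theta^{-r})).\]
\item Likewise $\bD^\flat\cong D_\dR(\cD_r^\flat\otimes\cR(\theta^{-r}))$. Up to scalars there is exactly one non-zero map $X_\Delta\to\Omega^r$ and exactly one non-zero map $\cD_r^\flat\to\cD_r$. The former induces a strict embedding $\bD^\flat\hookrightarrow\bD$, which corresponds to the latter.
\end{enumerate}
\end{thm}

For $K=\Q_p$, part (i) is \cite[Conj.~1.2.7]{Qia25}; see the end of \S\ref{subsec: Galois}. We also reprove the dimension formula. Put $\bE_J=\Ext^{\#J}(X_J,E)$. The Tits resolution of $\St_J^\an$ gives a spectral sequence converging to $\Ext^\bullet(X_J,E)$, hence a decreasing filtration $F^\bullet$ on $\bE_J$ (see \S\ref{subsec: Tits}).

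\begin{thm}[{cf.\ \cite[Thm.~1.3.1]{Qia25}}]\label{thm: dim}
For every $J\subseteq\Delta$ this spectral sequence degenerates at the second page, and $\Ext^i(X_J,E)=0$ for $i<\#J$. The dimension of $\gr_F^\nu\bE_J$ is the number of ways to partition $J$ into $\nu$ non-empty intervals and to mark a subset of those of cardinality one.
\end{thm}

Degeneration in all degrees is asserted in the earlier preprint \cite{Qia22}, whereas \cite{Qia25} proves it in the lowest degrees (see Rem.~4.4.5 there). The remaining results of \cite{Qia25}, such as those on the Coxeter filtration, on commutativity of cup products and on $\mathscr{L}$-invariants, are not needed and are not treated here.

\subsection{Main technical ingredients}
The proof has four steps.

\subsubsection{Formality}
The cohomology of $P^C$ is unchanged by restriction to the semi-direct product of $\fl^C$ with an extended affine Weyl group, where each class has a canonical cocycle. This gives the degeneration. The Tits double complex, invariant forms and a lattice in the torus already appear in \cite{Qia25}; what we add is the finite Weyl group.

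\subsubsection{Shrinking the first block}
Comparing $\mathrm{GL}_n$ with $\mathrm{GL}_{n-1}$ shows that the $\bE_J$ are freely generated, under cup product, by one class for each interval and one more for each singleton. The device comes from homological stability; compare the treatment of Steinberg homology in \cite{GKRW20}.

\subsubsection{Acyclicity of exact forms}
We show that $H^\bullet(P^C,B^q)=0$. In \cite{Qia25} the corresponding vanishing is checked on each constituent of $B^q$. Here the Euler sequence makes the cohomology periodic in the degree, which forces it to vanish. The main tool is the classical Lie algebroid form of the Hochschild--Serre filtration \cite{HS53}. Such algebroids on the Drinfeld space occur in work of Su \cite{Su25}. Moreover \cite[Rem.~7.3.3]{Qia25} reports that Su has a geometric proof of a related vanishing statement. We have not seen it, and it may overlap with Lemma~\ref{lem: Lie}.

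\subsubsection{Position of the Hodge filtration}
As in \cite{Qia25}, linear algebra reduces the theorem to showing that $N$ and the components of $s$ on closed forms provide free generators. For the components with values in $\cH^0$, we recognize a transgression form in the sense of \cite{CS74}, namely the volume form of a sphere. Cup product with $c_1(\cO(1))$ carries the result over to every $\cH^k$; Dat \cite{Dat12} used this Lefschetz operator in the $\ell$-adic theory. The components between consecutive degrees are handled by Cartan's formula.

\section{Preliminary on Tits complexes}

We list the published results on representations that we use, and then set up a cochain complex with a cup product.

\subsection{Smooth and locally analytic representations}
Let $P$ be a locally $K$-analytic group with Lie algebra $\fp$, and write $H^\bullet(P,M)=\Ext^\bullet_{D(P)}(E,M)$. By \cite[\S3]{ST05}, the complex $D(P)\otimes\wedge^\bullet\fp$ is a resolution of $D^\infty(P)$. For a $D(P)$-module $M$ and a $D^\infty(P)$-module $M'$ we therefore have change of rings spectral sequences
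\begin{align}
\Ext^a_{D^\infty(P)}(M',H^b(\fp,M))&\Longrightarrow\Ext^{a+b}_{D(P)}(M',M),\label{equ: ST1}\\
\Ext^a_{D^\infty(P)}(H_b(\fp,M),M')&\Longrightarrow\Ext^{a+b}_{D(P)}(M,M').\label{equ: ST2}
\end{align}
If $\pi,\pi'$ are smooth and $\pi$ is admissible, then $\Ext^\bullet_{D^\infty(P)}(\pi^\vee,\pi'^\vee)$ is the smooth extension group $\Ext^\bullet_P(\pi',\pi)^\infty$. Indeed, projective smooth representations are projective $D^\infty(P)$-modules, so the dual of a projective resolution of $\pi'$ is an injective resolution of $\pi'^\vee$.

\begin{thm}\label{thm: known}
Let $C,C',J,J'\subseteq\Delta$.
\begin{enumerate}
\item \textup{(\cite[\S6]{SS91}, \cite[\S4]{OS14})} For $\ast\in\{\an,\infty\}$, the Tits complex
\[0\to i^\ast(\emptyset)\to\bigoplus_{c\in J}i^\ast(\{c\})\to\cdots\to i^\ast(J)\to\St_J^\ast\to0\]
is exact.
\item \textup{(\cite{OS15}, \cite{OS14})} The map $\St_J^\infty\to\St_J^\an$ is injective, and its cokernel has finite length and no smooth constituent.
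\item \textup{(\cite[Thm.~1]{Or05}, \cite{Dat06})} The space $\Ext^a_G(\St_J^\infty,\St_{J'}^\infty)^\infty$ is a line if $a=\#(J\setminus J')+\#(J'\setminus J)$, and is zero otherwise.
\item \textup{(\cite[Prop.~15, 17]{Or05} and Frobenius reciprocity)} The algebra $\Ext^\bullet_{P^C}(1,1)^\infty$ is the exterior algebra on the space $\Hom_\infty(P^C,E)$ of smooth additive characters. Moreover $\Ext^\bullet_{P^C}(i^\infty(C'),1)^\infty=0$ unless $C'\subseteq C$, and $\Ext^\bullet_{P^C}(\St_J^\infty,1)^\infty=0$ unless $C\cap J=\emptyset$.
\item \textup{(\cite{SS91}, \cite{Or08})} The space $\bH$ is Stein, and $\cH^k\cong(\St^\infty_{[1,k]})^\vee$. The sections over $\bH$ of an equivariant algebraic vector bundle on $\bP^r$ form the dual of a locally analytic representation, and hence a $D(G)$-module.
\end{enumerate}
\end{thm}

The next lemma is contained in \cite[\S6]{ST05} when $K=\Q_p$. We recall the argument, which works for any $K$.

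\begin{lem}\label{lem: Shapiro}
We have $D(G)\otimes^{L}_{D(P^C)}E=i^\an(C)^\vee$.
\end{lem}
\begin{proof}
Put $P=P^C$, $G_0=\mathrm{PGL}_n(\cO_K)$ and $P_0=P\cap G_0$. Since $G=G_0P$, the left side equals $D(G_0)\otimes^L_{D(P_0)}E$. The Haar measure makes $E$ a direct summand of $D^\infty(P_0)$, so the left side is a direct summand of $D(G_0)\otimes\wedge^\bullet\fp$. This complex of coadmissible modules is dual to the de Rham complex along the fibres of $G_0\to G_0/P_0$, which is exact in positive degrees by the locally analytic Poincar\'e lemma. Hence the left side is a coadmissible module placed in degree $0$, and its dual is the space of $P_0$-invariant locally analytic functions on $G_0$.
\end{proof}

\subsection{The Tits double complex and its cup product}\label{subsec: Tits}
For an augmented algebra $A$ and a bounded complex $M$ of $A$-modules, let $\Br(A,M)$ be the total complex of the standard cochains $\Hom_E(A^{\otimes\bullet},M)$. It computes $\Ext_A^\bullet(E,M)$. Concatenation of arguments defines an associative pairing of complexes $\Br(A,M)\otimes\Br(A,E)\to\Br(A,M)$, which is natural in $A$ and $M$ and induces the Yoneda product.

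Take anticommuting symbols $\epsilon_c$ of degree $1$ for $c\in\Delta$, and let $\epsilon_C$ be the product of the $\epsilon_c$ for $c\in C$, in increasing order. Put
\[\cT_J(M)=\bigoplus_{C\subseteq J}\epsilon_C\cdot\Br(D(P^C),M).\]
The differential is the bar differential plus $\sum_{c\in J}\epsilon_c\cdot\mathrm{res}$, with the Koszul sign rule. Write $H_J^\bullet(M)$ for the cohomology. By Lemma~\ref{lem: Shapiro}, the bar resolution of $E$ over $D(P^C)$ induces a free resolution of $i^\an(C)^\vee$, functorially in $C$. So Theorem~\ref{thm: known}(i) gives
\begin{equation}\label{equ: HJ}
H_J^i(M)=\Ext^{i-\#J}(X_J,M),\qquad\text{and in particular}\qquad\bE_J=H_J^{2\#J}(E).
\end{equation}
We use three formal properties of $\cT_J$.
\begin{itemize}
\item The summands with $\#C\geq\nu$ form a subcomplex $F^\nu$. The resulting spectral sequence has $E_1^{\nu,b}=\bigoplus_{\#C=\nu}H^b(P^C,M)$. For $M=E$ it is the one of Theorem~\ref{thm: dim}; our $F^\nu$ is written $\Fil^{\nu-r}$ in \cite{Qia25}.
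\item For $J'\subseteq J$ there is a projection $H_J^\bullet(M)\to H_{J'}^\bullet(M)$. Call $M$ \emph{$C$-acyclic} if $H^\bullet(P^C,M)=0$. The projection is bijective if $M$ is $C$-acyclic for all $C\subseteq J$ not contained in $J'$.
\item For disjoint $J$ and $J'$, restricting to $P^{C\cup C'}$ and concatenating gives a map of complexes $\cT_J(M)\otimes\cT_{J'}(E)\to\cT_{J\sqcup J'}(M)$. The induced product $\cup$ on cohomology is associative and compatible with filtrations and projections. It is natural in $M\in\cM(G)$, because $\cT_J$ preserves quasi-isomorphisms.
\end{itemize}
Signs arising from shifts will play no role.

\section{Combinatorics of Tits complexes}

The goal of this section is Theorem~\ref{thm: dim}, together with the multiplicative statement in Corollary~\ref{cor: free}.

\subsection{Degeneracy at $E_2$}
Let $\mu=(\mu_{ij})$ be the matrix of coordinate $1$-forms on $\gl_m$ and put $x_i=\mathrm{tr}(\mu^{2i-1})$. It is classical \cite{Kos50,Kos58} that the invariant forms on $\gl_m$ map isomorphically onto $H^\bullet(\gl_m)$, that they form the exterior algebra on $x_1,\dots,x_m$, and that $x_i=0$ for $i>m$. Adjoin the character $v=\mathrm{val}\circ\det$ in degree $1$, and put
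\[R_m=\wedge(v,x_1,\dots,x_m)\quad(m\geq1),\qquad R_0=E.\]
For $C=\{c_1<\dots<c_\nu\}$ let $R^C=R_{c_1}\otimes R_{c_2-c_1}\otimes\dots\otimes R_{n-c_\nu}$. For $C\subseteq C'$, the restriction $R^C\to R^{C'}$ sends a generator of a block to the sum of the generators of the same name in its sub-blocks.

Let $\overline R^C\subseteq R^C$ be the subalgebra generated by the $x_i$ with $i\geq2$ of all blocks and by the elements of degree $1$ that vanish on scalar matrices. Then
\begin{equation}\label{equ: centre}
R^C=\overline R^C\otimes\wedge(v,x_1)
\end{equation}
compatibly with restriction, where the last $v$ and $x_1$ come from $R^\emptyset=R_n$. We may thus also view $\overline R^C$ as a quotient of $R^C$. Form the complexes
\[\cK_J=\bigoplus_{C\subseteq J}\epsilon_CR^C,\qquad\overline\cK_J=\bigoplus_{C\subseteq J}\epsilon_C\overline R^C,\]
with differential $\sum_{c\in J}\epsilon_c\cdot\mathrm{res}$ and with products defined as for $\cT_J$.

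\begin{prop}\label{prop: formal}
There are algebra isomorphisms $H^\bullet(P^C,E)\cong\overline R^C$ compatible with restriction. Thus the first page of the spectral sequence of $\cT_J(E)$ is $\overline\cK_J$, compatibly with products. This spectral sequence degenerates at the second page.
\end{prop}
\begin{proof}
Let $\Sigma^C\subseteq L^C$ be the subgroup of classes of monomial matrices whose non-zero entries lie in $p^\Z$. It is the semi-direct product of the lattice $\Lambda=\Z^n/\Z$ with the Weyl group of $L^C$. Hence $H^\bullet(\Sigma^C,E)$ is the algebra of Weyl group invariants in $\wedge^\bullet\Hom(\Lambda,E)$. The positive exterior powers of the reflection representation of a symmetric group have no invariants, so
\begin{equation}\label{equ: Sigma}
H^\bullet(\Sigma^C,E)=\wedge^\bullet\Hom(\Sigma^C,E)=\wedge^\bullet\Hom_\infty(P^C,E).
\end{equation}
Consider the Hopf algebra $A^C=U(\fl^C)\rtimes E[\Sigma^C]$ and its natural map to $D(P^C)$. This map sends \eqref{equ: ST1} to the Hochschild--Serre spectral sequence of $A^C$. On second pages it is
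\[\Ext^a_{P^C}(1,1)^\infty\otimes H^b(\fp^C)\longrightarrow H^a(\Sigma^C,E)\otimes H^b(\fl^C),\]
since a connected algebraic group acts trivially on the cohomology of its Lie algebra. The first factors match by \eqref{equ: Sigma} and Theorem~\ref{thm: known}(iv). The second factors match because $\wedge^\bullet(\fl^C)^\ast$ is the part of $\wedge^\bullet(\fp^C)^\ast$ of weight zero for the centre of $\fl^C$. So $\Br(D(P^C),E)\to\Br(A^C,E)$ is a quasi-isomorphism.

Write $\CE$ for the Chevalley--Eilenberg complex. The complexes $\Br(A^C,E)$ and $\Br(E[\Sigma^C],\CE(\fl^C))$ come from two projective resolutions of $E$ over $A^C$. The tensor product of these resolutions is a third one, which maps to both, functorially in $C$. Finally, antisymmetrized products of characters, multiplied by invariant forms, are cocycles. They define a map
\[\overline R^C=\wedge^\bullet\Hom(\Sigma^C,E)\otimes\big(\wedge^\bullet(\fl^C)^\ast\big)^{L^C}\longrightarrow\Br(E[\Sigma^C],\CE(\fl^C)).\]
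It is a quasi-isomorphism by \eqref{equ: Sigma}, and it is multiplicative on cohomology.

We have joined $\Br(D(P^C),E)$ to $\overline R^C$, with zero differential, by quasi-isomorphisms that commute strictly with restriction. Hence $\cT_J(E)$ and $\overline\cK_J$ have the same spectral sequence from the first page on, and that of $\overline\cK_J$ has no differential beyond $d_1$.
\end{proof}

\subsection{The bottom degree}
For an interval $[a,b]\subseteq\Delta$ of cardinality $j\geq1$, put
\[\xi_{[a,b]}=\sum_{c=a}^b\epsilon_c\,(x_j\otimes1)\in\cK_{[a,b]}.\]
This element has degree $2j$. It is a cocycle, since the component of its differential at $\{c<c'\}$ is $1\otimes x_j\otimes1$, and $x_j=0$ in $R_{c'-c}$. Let $U_{[a,b]}$ be the span of $\xi_{[a,b]}$ if $a<b$, and the span of $\xi_{[a,a]}$ and $\epsilon_a(v\otimes1)$ if $a=b$. Put $\fe_J=H^{2\#J}(\cK_J)$, so that $\fe_\emptyset=E$.

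\begin{prop}\label{prop: bottom}
We have $H^i(\cK_J)=0$ for $i<2\#J$. If $J\neq\emptyset$ and $a=\min J$, the product map
\[\bigoplus_{b\geq a,\ [a,b]\subseteq J}U_{[a,b]}\otimes\fe_{J\setminus[a,b]}\longrightarrow\fe_J\]
is an isomorphism.
\end{prop}
\begin{proof}
We display $n\geq1$ in the notation and argue by induction on it. We may assume $J\neq\emptyset$. Let $I_c$ be the kernel of the natural surjection $R_c\to R_{c-1}$. Thus $I_c=x_cR_c$ for $c\geq2$, and $I_1$ is generated by $v$ and $x_1$. The ideal $I_c$ begins in degree $2c-1$, and it restricts to zero under every proper subdivision of the block.

Applying $R_c\to R_{c-1}$ to the first block gives a surjection $\rho:\cK_J^n\to\cK_{J-1}^{n-1}$. If $1\in J$, the target involves a cut at $0$, which creates an empty block. Sorting the sets $C$ by their first block, we get a decomposition of complexes
\begin{equation}\label{equ: kernel}
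\ker\rho=I_n\oplus\bigoplus_{c\in J}\epsilon_cI_c\otimes\cK^{n-c}_{J_{>c}-c},
\end{equation}
where $J_{>c}=J\cap[c+1,r]$ and the $I_c$ have zero differential. By induction, the cohomology of the summand indexed by $c$ lies in degrees at least
\[2c+2\#J_{>c}=2\#J+2\#([1,c]\setminus J).\]
The summand $I_n$ lies in degrees at least $2n-1=2\#J+1+2\#(\Delta\setminus J)$.

\textbf{Case 1}: $a\geq2$. Then $\ker\rho$ has no cohomology below degree $2\#J+2$, so $\rho$ is bijective on cohomology in degrees $\leq2\#J$. The same applies to each $J\setminus[a,b]$. Since $\rho$ respects products and identifies $U_{[a,b]}$ with $U_{[a-1,b-1]}$, both assertions follow by induction.

\textbf{Case 2}: $a=1$. Adding the cut $0$ does not change $R^C$, so the target of $\rho$ is the cone of an isomorphism. Hence \eqref{equ: kernel} computes the cohomology of $\cK^n_J$, and the vanishing follows. The lowest degree part of $\epsilon_bI_b$ is exactly $U_{[1,b]}$, so
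\[\fe^n_J=\bigoplus_{[1,b]\subseteq J}U_{[1,b]}\otimes\fe^{n-b}_{J_{>b}-b}.\]
In this decomposition, the product of $\xi\in U_{[1,b]}$ with $y\in\fe^n_{J_{>b}}$ is $\xi\otimes\rho^b(y)$. The map $\rho^b:\fe^n_{J_{>b}}\to\fe^{n-b}_{J_{>b}-b}$ is bijective by Case~1 (trivially so if $J_{>b}=\emptyset$), which gives the second assertion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: dim}]
By \eqref{equ: centre} we have $\cK_J=\overline\cK_J\otimes\wedge(v,x_1)$. So $\overline\cK_J$ also has no cohomology below degree $2\#J$, and the quotient map identifies $\fe_J$ with $H^{2\#J}(\overline\cK_J)$. Proposition~\ref{prop: formal} now gives the degeneration, the vanishing, and an identification
\begin{equation}\label{equ: graded}
\gr_F\bE_J=\fe_J
\end{equation}
that respects products and the grading by $\#C$. Iterating Proposition~\ref{prop: bottom} shows that $\gr_F^\nu\bE_J$ is the direct sum of the spaces $U_{J_1}\otimes\dots\otimes U_{J_\nu}$ over all partitions of $J$ into intervals $J_1<\dots<J_\nu$.
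\end{proof}

In particular $\bE_{[a,b]}=F^1\bE_{[a,b]}$ and $\bE_{[a,b]}/F^2=U_{[a,b]}$ for $a\leq b$.

\begin{cor}\label{cor: free}
Let $a\in\Delta$. For each $b\in[a,r]$, let $U'_b$ be a complement of $F^2$ in $\bE_{[a,b]}$. Then the cup product
\[\bigoplus_{b=a}^rU'_b\otimes\bE_{[b+1,r]}\longrightarrow\bE_{[a,r]}\]
is an isomorphism.
\end{cor}
\begin{proof}
Place $U'_b$ in filtration degree $1$. The map is then filtered, and by \eqref{equ: graded} its associated graded map is the isomorphism of Proposition~\ref{prop: bottom}.
\end{proof}

To recognize classes outside $F^2$ we shall also use the Lie algebra version $H_J^\bullet(\fg,M)$ of $H^\bullet_J(M)$, defined with $\CE(\fp^C,M)$ in place of $\Br(D(P^C),M)$. There is a natural filtered map $H^\bullet_J(M)\to H^\bullet_J(\fg,M)$.

\begin{lem}\label{lem: detect}
Let $j\geq2$, and suppose that $\max J\geq j$ and $\min J\leq n-j$. A class in $F^1H_J^{2j}(E)$ or in $F^1H_J^{2j}(\fg,E)$ which is represented on the first page by a non-zero multiple of $\sum_{c\in J}\epsilon_c(x_j\otimes1)$ does not lie in $F^2$.
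\end{lem}
\begin{proof}
Only $d_1$ can hit the column $\nu=1$. So if the class lies in $F^2$, some $y\in H^{2j-1}(\fg)=H^{2j-1}(G,E)$ restricts to $x_j\otimes1$ at every $c\in J$. Modulo decomposable elements we have $y=\alpha x_j$ with $\alpha\in E$, and this restricts to $\alpha(x_j\otimes1+1\otimes x_j)$. Taking $c=\max J$ gives $\alpha=1$, whereas taking $c=\min J$ gives $\alpha=0$.
\end{proof}

\section{Preliminary on filtered $(\varphi,N)$-modules}

\subsection{A criterion for universality}\label{subsec: Galois}
We reduce Theorem~\ref{thm: main} to the bijectivity of some linear maps. The computation is the usual one for mixed Tate filtered modules, and it takes the place of \cite[\S\S6.1--6.2]{Qia25}.

In this subsection, a \emph{module} is a finite dimensional graded $E$-vector space $M=\bigoplus M_k$ with maps $N:M_{k+1}\to M_k$ and a finite decreasing filtration. We let $\varphi=p^k$ on $M_k$, and write $\mathrm{pr}_k$ for the projection onto $M_k$. Let $K_0$ be the maximal unramified subfield of $K$. Following \cite{Qia25}, we identify $M$ with the filtered $(\varphi,N)$-module $K_0\otimes_{\Q_p}M$ whose filtration is the given one at $\iota$ and has its only jump at $0$ at the other embeddings. By \cite[Thm.~A]{Ber08}, de Rham $(\varphi,\Gamma)$-modules and filtered $(\varphi,N)$-modules with descent data form equivalent exact tensor categories; this equivalence is the functor $D_\dR$ of Theorem~\ref{thm: main}. It sends $\cR(|\cdot|^{-k}z^{-h})$ to the line $E(k,h)$ of degree $k$ whose filtration jumps at $h$.

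\begin{lem}\label{lem: universal}
Let $M$ be a module with $M_i=0$ for $i<k$, such that the filtration induced on $M_k$ has its only jump at $h$. Then $M$ is the universal extension of $M/M_k$ by $E(k,h)$ if and only if
\[(N,\mathrm{pr}_k):M_{k+1}\oplus\Fil^{h+1}M\longrightarrow M_k\]
is bijective.
\end{lem}
\begin{proof}
Put $M'=M/M_k$. An extension of $M'$ by $E(k,h)$ has trivial descent data, and its filtration away from $\iota$ jumps only at $0$. It has a unique $\varphi$-equivariant splitting, because the slopes differ. What remains is to give $N$, which is an arbitrary linear form on $M'_{k+1}$, and $\Fil^{h+1}$, which is the graph of an arbitrary linear form on $\Fil^{h+1}M'$. Hence
\[\Ext^1(M',E(k,h))^\vee=M'_{k+1}\oplus\Fil^{h+1}M'\cong M_{k+1}\oplus\Fil^{h+1}M,\]
and the map from this space to $M_k$ that classifies $M$ is $(N,\mathrm{pr}_k)$.
\end{proof}

\begin{prop}\label{prop: criterion}
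Let $M=\bigoplus_{k=0}^rM_k$ be a module with $\dim M_r=1$ and $M=\Fil^qM\oplus M_{<q}$ for all $q$. Assume that
\[\Phi_k=(N,\mathrm{pr}_k):M_{k+1}\oplus\Fil^{k+1}M\longrightarrow M_k\]
is bijective for $0\leq k<r$. Let $M^\flat$ be the $(\varphi,N)$-submodule generated by $\Fil^rM$, with the induced filtration.
\begin{enumerate}
\item We have $M\cong D_\dR(\cD_r\otimes\cR(\theta^{-r}))$ and $M^\flat\cong D_\dR(\cD^\flat_r\otimes\cR(\theta^{-r}))$.
\item We have $\dim M_k^\flat=r-k+1$ and $\Fil^1M^\flat=\Fil^rM$. Every morphism $M^\flat\to M$ is a multiple of the inclusion.
\end{enumerate}
\end{prop}
\begin{proof}
We have $M/M_{<r}=E(r,r)$. By Lemma~\ref{lem: universal}, $M/M_{<k}$ is the universal extension of $M/M_{\leq k}$ by $E(k,k)$ for $k=r-1,\dots,0$. This is the definition of $\cD_r$, twisted by $\theta^{-r}$.

Let $e$ span $\Fil^rM$ and put $e_k=\mathrm{pr}_k(e)$. For $k<r$ we have $M_k^\flat=NM^\flat_{k+1}+Ee_k$, so $\Phi_k$ restricts to a bijection
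\begin{equation}\label{equ: flat}
M^\flat_{k+1}\oplus Ee\xrightarrow{\ \sim\ }M_k^\flat.
\end{equation}
This gives the dimensions. If $y\in\Fil^1M^\flat$, then $\mathrm{pr}_0(y-\alpha e)\in NM_1$ for some $\alpha\in E$, and the injectivity of $\Phi_0$ forces $y=\alpha e$. Thus $\Fil^1M^\flat=Ee$. By \eqref{equ: flat} and Lemma~\ref{lem: universal}, $M^\flat/M^\flat_{<k}$ is the universal extension of $M^\flat/M^\flat_{\leq k}$ by $E(k,0)$. This is the definition of $\cD_r^\flat$, twisted by $\theta^{-r}$. Finally, a morphism $M^\flat\to M$ sends the generator $e$ into $\Fil^rM=Ee$.
\end{proof}

When $K=\Q_p$, the character $\theta$ corresponds to the cyclotomic character $\varepsilon$. If $V$ is a successive extension of $1,\dots,\varepsilon^{i-1}$, then $H^1(\mathrm{Gal}_{\Q_p},B_\dR^+\otimes V^\vee(i))=0$ by Tate's theorem. So, inductively, all Galois extensions of $V$ by $\varepsilon^i$ are de Rham. Hence $\cD_r$ corresponds to the successive universal extension of Galois representations that appears in \cite[Conj.~1.2.7]{Qia25}.

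\section{Realization in the de Rham complex}

We now check the hypotheses of Proposition~\ref{prop: criterion} for $\bD$. We shall often use that $H^1(\fg)=H^2(\fg)=0$ and that
\begin{equation}\label{equ: Ext HH}
\Ext^i(\cH^a,\cH^b)\cong H^{i-|a-b|}(\fg).
\end{equation}
The latter follows from \eqref{equ: ST1} and Theorem~\ref{thm: known}(iii),(v).

\subsection{The Euler sequence}
Let $\tld\Omega^\bullet$ be the complex of $\mathbb{G}_m$-invariant forms on the preimage of $\bH$ in $\bA^n\setminus\{0\}$. Thus $\tld\Omega^q$ is the space of sections over $\bH$ of $\wedge^qW\otimes\cO(-q)$. Define $\tld Z^q$, $\tld B^q$ and $\tld\cH^q$ as before. Contraction with the Euler vector field gives an exact sequence of complexes of $D(G)$-modules
\begin{equation}\label{equ: Euler}
0\to\Omega^\bullet\to\tld\Omega^\bullet\to\Omega^\bullet[-1]\to0.
\end{equation}
As a sequence of complexes of vector spaces it is split by $\alpha\mapsto d\log z_1\wedge\alpha$. Hence for each $Q\in\{\Omega,Z,B,\cH\}$ we have exact sequences
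\begin{equation}\label{equ: Euler Q}
0\to Q^q\to\tld Q^q\to Q^{q-1}\to0.
\end{equation}
We denote all the connecting maps $\Omega^\bullet\to\Omega^\bullet[2]$ and $Q^{q-1}\to Q^q[1]$ by $\lambda$. Iterating from $Z^0=E$ gives a class $\lambda^q\in H^q(G,Z^q)$, and we use the same symbol for its image in $H^q(G,\cH^q)$.

\begin{lem}\label{lem: smooth}
Let $C\subseteq\Delta$ and $m=m(C)$. If $q\geq m$, then $\cH^q$ is $C$-acyclic. If $q<m$, then $\lambda^q:H^i(P^C,E)\to H^{i+q}(P^C,\cH^q)$ is bijective for all $i$. Consequently $\tld\cH^q$ is $C$-acyclic for $0<q<m$.
\end{lem}
\begin{proof}
The first assertion follows from \eqref{equ: ST1} and Theorem~\ref{thm: known}(iv). Let $q<m$. The dual of the smooth Tits complex for $[1,q]$ defines a map $E\to\cH^q[q]$ whose cone is built from the $i^\infty(C')^\vee$ with $\emptyset\neq C'\subseteq[1,q]$. These are $C$-acyclic by the same two results, so the map is bijective on $H^\bullet(P^C,-)$. By \eqref{equ: Ext HH} it spans $H^q(G,\cH^q)$. It therefore remains to prove that $\lambda^q\neq0$ in this group, and it is enough to treat $q=r$.

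Choose a torsion-free cocompact lattice $\Gamma\subset G$ \cite{BH78}. The quotient $S=\Gamma\backslash\bH$ is a smooth projective variety with ample canonical bundle $K_S$ \cite{Mus78}. Since $\bH$ is Stein, we have $H^\bullet(\Gamma,\Omega^q)=H^\bullet(S,\Omega_S^q)$. For $Q=\Omega$ and $q=1$, the sequence \eqref{equ: Euler Q} descends to the Atiyah extension of $K_S$, rescaled by $\pm1/n$, and for other $q$ it is an exterior power of that extension. So $\lambda^r$ restricts to $\pm n^{-r}c_1(K_S)^r\in H^r(S,\Omega_S^r)$. The group $\Gamma$ acts freely on the building, which has dimension $r$, so $H^r(\Gamma,-)$ is right exact and
\[H^r(\Gamma,\cH^r)=\mathrm{coker}\big(H^r(S,\Omega_S^{r-1})\to H^r(S,\Omega_S^r)\big)=H^{2r}_\dR(S).\]
The class $c_1(K_S)^r$ is non-zero in this group because $K_S$ is ample.
\end{proof}

\subsection{Exact forms are acyclic}
Let $\bA\subset\bP^r$ be the chart $z_1\neq0$, with coordinates $t_i=z_i/z_1$ for $2\leq i\leq n$ and with origin $o$. It contains $\bH$.

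\begin{lem}\label{lem: Lie}
Let $C\subseteq\Delta$ and $m=m(C)$.
\begin{enumerate}
\item We have $H^\bullet(\fp^C,\Omega^q)=0$ for $q\geq m$, and $H^\bullet(\fp^C,\tld\Omega^q)=0$ for $0<q<m$. By \eqref{equ: ST1} these modules are therefore $C$-acyclic.
\item We have $\dim\Ext^{r-k}(\Omega^r,\cH^k)\leq r-k+1$ for $0\leq k\leq r$.
\end{enumerate}
\end{lem}
\begin{proof}
\textbf{Step 1}: Reduction to a fibre.

Write $\fp=\fp^C$, and let $\cF$ be an equivariant vector bundle on $\bP^r$. The orbit of $o$ under the algebraic group $P^C$ is the open set $(z_1,\dots,z_m)\neq0$, which contains $\bA$. On this orbit $\fp\otimes\cO$ surjects onto the tangent bundle. The kernel is a bundle $\mathfrak h$ of Lie algebras, whose fibre at $o$ is the stabilizer $\fp_o$.

Filter $\wedge^\bullet\fp^\ast\otimes\cF$ by the powers of the ideal generated by $\Omega^1_{\bP^r}\subseteq\fp^\ast\otimes\cO$. The $a$-th graded piece is $\Omega^a_{\bP^r}\otimes\wedge^{\bullet-a}\mathfrak h^\ast\otimes\cF$, with the $\cO$-linear Chevalley--Eilenberg differential of $\mathfrak h$. This differential is equivariant and hence of constant rank, so the graded pieces are split complexes over the affine space $\bA$. Taking sections over $\bH$ therefore gives a spectral sequence
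\begin{equation}\label{equ: algebroid}
E_1^{a,b}=(\Omega^a_{\bP^r}\otimes\cF^b)(\bH)\Longrightarrow H^{a+b}(\fp,\cF(\bH)),
\end{equation}
where $\cF^b$ is the equivariant bundle on the orbit with fibre $H^b(\fp_o,\cF_o)$.

\textbf{Step 2}: Proof of (i).

Identify $\fp_o$ with the block upper triangular matrices whose first row is zero. The fibres at $o$ of the two bundles are then $\wedge^q\langle z_2,\dots,z_n\rangle$ and $\wedge^qW$. Let $h\in\fp_o$ be the diagonal matrix with $m$ zeros followed by $n-m$ ones. It acts with non-negative integer eigenvalues on $\fp_o^\ast$ and on $W$, and the cohomology is computed by its zero eigenspace.

Put $W'=\langle z_2,\dots,z_m\rangle$. For $\Omega^q$ the zero eigenspace has coefficients in $\wedge^qW'$, which vanishes for $q\geq m$. For $\tld\Omega^q$ it is the tensor product of another complex with $\CE(\fq,\wedge^q(Ez_1\oplus W'))$. Here $\fq=\gl(W')\ltimes W'$, and $w\in W'$ sends $z_1$ to $w$ and kills $W'$. By \cite{HS53} it suffices to show that the complex
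\[\Hom_{\gl(W')}\big(\wedge^\bullet W',\ (z_1\wedge\wedge^{q-1}W')\oplus\wedge^qW'\big)\]
is exact. For $0<q<m$ it consists of two lines, in degrees $q-1$ and $q$. They are spanned by $\alpha\mapsto z_1\wedge\alpha$ and by the identity of $\wedge^qW'$, and the differential sends the first map to $q$ times the second. So \eqref{equ: algebroid} vanishes in both cases.

\textbf{Step 3}: Proof of (ii).

Take $C=\emptyset$ and $\cF=\Omega^r_{\bP^r}$. Then \eqref{equ: algebroid} is a spectral sequence of $D(G)$-modules. The stabilizer of $o$ is connected, so it acts trivially on $H^b(\fg_o,\cF_o)$ and $\cF^b$ is a trivial equivariant bundle. The differential $d_1$ is given by a connection on $\cF^b$, which is trivial because $\bP^r$ has no global $1$-forms. Thus $E_2^{a,b}=\cH^a\otimes H^b(\fg_o,\cF_o)$, and the later differentials vanish by \eqref{equ: Ext HH}.

Now $H_i(\fg,\Omega^r)=H^{\dim\fg-i}(\fg,\Omega^r)$. We have $b\leq\dim\fg_o=\dim\fg-r$, and for the top value of $b$ the space $H^b(\fg_o,\cF_o)$ has dimension at most $1$. So $H_i(\fg,\Omega^r)$ is a finite successive extension of modules $\cH^a$ with $i\geq r-a$, in which $\cH^{r-i}$ occurs at most once. In \eqref{equ: ST2} with $M'=\cH^k$, such a subquotient contributes one line, in total degree
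\[i+|a-k|\ \geq\ r-a+|a-k|\ \geq\ r-k.\]
Equality requires $i=r-a$ and $k\leq a\leq r$. This leaves at most $r-k+1$ lines.
\end{proof}

\begin{prop}\label{prop: acyclic}
The module $B^q$ is $C$-acyclic for all $q$ and all $C\subseteq\Delta$.
\end{prop}
\begin{proof}
Put $m=m(C)$ and $h^i=H^i(P^C,-)$. For $q\geq m$, both $\Omega^q$ and $\cH^q$ are $C$-acyclic. Since $B^{r+1}=0$, descending induction shows that $B^q$ is $C$-acyclic for $q\geq m$. As $B^0=0$, we may now assume $m\geq2$.

Consider the maps
\[h^i(E)\to h^i(\Omega^0)\xrightarrow{\lambda^{m-1}}h^{i+m-1}(\Omega^{m-1})\leftarrow h^{i+m-1}(Z^{m-1})\to h^{i+m-1}(\cH^{m-1}).\]
The second is bijective by Lemma~\ref{lem: Lie}(i), and the third is bijective because $B^m$ is $C$-acyclic. The resulting composite is $\lambda^{m-1}$, which is bijective by Lemma~\ref{lem: smooth}. This holds for all $i$. Hence the first map is injective with cokernel $h^i(B^1)$, the last is surjective with kernel $h^{i+m-1}(B^{m-1})$, and
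\begin{equation}\label{equ: period 1}
h^i(B^1)\cong h^{i+m-1}(B^{m-1}).
\end{equation}
On the other hand, $\tld\Omega^q$ and $\tld\cH^q$ are $C$-acyclic for $0<q<m$. For these $q$ we get
\begin{equation}\label{equ: period 2}
h^i(\tld B^{q+1})\cong h^{i+1}(\tld Z^q)\cong h^{i+1}(\tld B^q).
\end{equation}
By \eqref{equ: Euler Q} we have $\tld B^1=B^1$ and $h^i(\tld B^m)=h^i(B^{m-1})$. So \eqref{equ: period 1} and \eqref{equ: period 2} combine to give
\[h^i(B^1)\cong h^{i+2m-2}(B^1)\qquad\text{for all }i\in\Z.\]
These groups vanish for $i<0$, and $2m-2>0$, so they all vanish. Then \eqref{equ: period 2} shows that $\tld B^q$ is $C$-acyclic for $q\leq m$, and \eqref{equ: Euler Q} gives the same for $B^q$.
\end{proof}

It follows that $H^\bullet_J(Z^q)=H^\bullet_J(\cH^q)$ for all $J$, and that $Z^q$ is $C$-acyclic whenever $C$ meets $[1,q]$. Hence for $J\subseteq[1,q]$ the class $\lambda^q$ has a unique lift to $H^q_J(Z^q)$, which we still call $\lambda^q$. For arbitrary $J$, the lift for $J\cap[1,q]$ defines an isomorphism
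\begin{equation}\label{equ: Thom}
\lambda^q\cup-:H^i_{J\setminus[1,q]}(E)\xrightarrow{\ \sim\ }H_J^{i+q}(Z^q)=H_J^{i+q}(\cH^q).
\end{equation}
Indeed, the projection of the target to $H^{i+q}_{J\setminus[1,q]}(\cH^q)$ is bijective, and the composite is bijective on first pages by Lemma~\ref{lem: smooth}.

\subsection{Position of the Hodge filtration}
By \eqref{equ: Ext HH}, $s$ acts on each $\cH^k$ by a scalar. After rescaling the $s_k$ and the components of $N$, which does not change $\bD$ or $\bD^\flat$, we may assume that these scalars are $1$. For $k\leq\ell$ consider the composites
\[s_{k,\ell}:Z^\ell[-\ell]\to\Omega^\bullet\xrightarrow{s_k}\cH^k[-k],\qquad N_k:Z^{k+1}\to\cH^{k+1}\xrightarrow{N}\cH^k[1].\]
By \eqref{equ: Thom}, each $f\in\Ext^{\ell-k}(Z^\ell,\cH^k)$ determines a class $[f]\in\bE_{[k+1,\ell]}$ through the equation
\[f(\lambda^\ell)=\lambda^k\cup[f]\qquad\text{in }H^{2\ell-k}_{[1,\ell]}(\cH^k).\]
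Naturality and associativity of the cup product give
\begin{equation}\label{equ: symbol}
f(\lambda^\ell\cup y)=\pm\lambda^k\cup[f]\cup y\qquad\text{for }y\in\bE_{[\ell+1,r]}.
\end{equation}

\begin{prop}\label{prop: adjacent}
For $0\leq k<r$, the classes $[N_k]$ and $[s_{k,k+1}]$ form a basis of $\bE_{\{k+1\}}$.
\end{prop}
\begin{proof}
Put $\ell=k+1$ and $X=X_{[1,\ell]}$. By \eqref{equ: HJ}, the class $\lambda^\ell$ is a map $u:X\to Z^\ell$. Since $\dim\bE_{\{\ell\}}=2$, we must show that $N_k\circ u$ and $s_{k,\ell}\circ u$ are linearly independent in $\Ext^1(X,\cH^k)$.

By \eqref{equ: Thom}, the composite $\bar u:X\to\cH^\ell$ spans $\Hom(X,\cH^\ell)$. So up to a non-zero scalar it is dual to the inclusion $\St^\infty_{[1,\ell]}\subseteq\St^\an_{[1,\ell]}$. By Theorem~\ref{thm: known}(ii), $\bar u$ is surjective and $\Hom(\ker\bar u,\cH^k)=0$. Hence $N_k\circ u\neq0$. This class restricts to zero over $U(\fg)$, because $\fg$ kills $\cH^k$ and $\cH^\ell$ and $H^1(\fg)=0$. It now suffices to prove that $s_{k,\ell}\circ u$ remains non-zero over $U(\fg)$.

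Let $0\to\cH^k\to M\to Z^\ell\to0$ be an extension with class $s_{k,\ell}$. The map $B^\ell[-\ell]\to\Omega^\bullet$ factors through the subcomplex $[\Omega^0\to\dots\to\Omega^k\to B^\ell]\simeq\tau_{\leq k}\Omega^\bullet$, on which $s_k$ is the canonical map to $\cH^k[-k]$. So the preimage of $B^\ell$ in $M$ can be identified with $\Omega^k/B^k$, mapping to $B^\ell$ by $d$. This preimage contains $\fg M$. We claim that if $\tld\alpha\in M$ lifts $\alpha\in Z^\ell$, then
\begin{equation}\label{equ: Cartan}
Y\tld\alpha=Y\ctr\alpha\quad\text{in }\Omega^k/B^k,\qquad\text{for all }Y\in\fg,
\end{equation}
where $Y\ctr$ denotes contraction with the vector field $Y$. By Cartan's formula, $\psi(Y)=Y\tld\alpha-Y\ctr\alpha$ lies in $\cH^k$, and so it is killed by $\fg$. Therefore
\[\psi([Y,Y'])=Y(Y'\ctr\alpha)-Y'(Y\ctr\alpha)-[Y,Y']\ctr\alpha=-d\big(Y'\ctr(Y\ctr\alpha)\big),\]
which is zero modulo $B^k$. As $\fg=[\fg,\fg]$, this proves \eqref{equ: Cartan}.

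Consider the distribution $a=\sum_w\mathrm{sgn}(w)\,\delta_{wP^{[1,\ell]}}$ on $G/P^{[1,\ell]}$, where $w$ runs over the permutations of $z_1,\dots,z_{\ell+1}$. It kills $i^\an(C)$ for every $C\subsetneq[1,\ell]$, so it lies in $X$. Its support consists of $(\ell+1)!$ distinct fixed points of the diagonal torus. Hence $a$ is killed by the Lie algebra $\ft$ of that torus, and $\bar u(a)\neq0$. In particular $\alpha=u(a)$ is not exact.

Suppose that $u$ lifts to a $\fg$-linear map $X\to M$. Then $\alpha$ has a lift killed by $\ft$, so by \eqref{equ: Cartan} the form $Y\ctr\alpha$ is exact for every $Y\in\ft$. The vector fields $t_i\partial/\partial t_i$ come from $\ft$, so Euler's identity
\[\ell\,\alpha=\sum_{i=2}^nd\log t_i\wedge\Big(t_i\frac{\partial}{\partial t_i}\ctr\alpha\Big)\]
shows that $\alpha$ is exact. This is a contradiction.
\end{proof}

\begin{prop}\label{prop: far}
If $0\leq k$ and $k+2\leq\ell\leq r$, then $[s_{k,\ell}]\notin F^2\bE_{[k+1,\ell]}$.
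\end{prop}
\begin{proof}
We fix $j=\ell-k\geq2$ and argue by induction on $k$.

\textbf{Step 1}: The case $k=0$.

Put $J=[1,\ell]$. We compute the image of $[s_{0,\ell}]=s_0(\lambda^\ell)$ in $H_J^{2\ell}(\fg,E)$. View $\CE(\fp^C,\Omega^\bullet)=\wedge^\bullet(\fp^C)^\ast\otimes\Omega^\bullet$ as a graded commutative algebra with total differential $\partial$, and let $\fg=\mathfrak{sl}_n$ act on $W$. The cochain $\omega:Y\mapsto Yz_1/z_1$ is a Lie algebra cocycle. Explicitly,
\[\omega=\mu_{11}+\sum_{i\geq2}\mu_{i1}t_i,\qquad\partial\omega=\pm\sum_{i\geq2}\mu_{i1}\,dt_i.\]
The splitting of \eqref{equ: Euler} by $d\log z_1$ shows that, over $\fg$, the map $\lambda$ is multiplication by $\pm\partial\omega$.

On $\fp^C$ we have $\mu_{i1}=0$ for $i>m(C)$, so $(\partial\omega)^\ell$ restricts to zero whenever $\emptyset\neq C\subseteq J$. Placed in the summand $C=\emptyset$, it therefore defines a class in $H^{2\ell}_J(\fg,\sigma_{\geq\ell}\Omega^\bullet)$. By Lemma~\ref{lem: Lie}(i), this group projects isomorphically onto $H^{2\ell}(\fg,\sigma_{\geq\ell}\Omega^\bullet)$. So this class is the image of $\pm\lambda^\ell\in H_J^\ell(Z^\ell)$.

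The cochain $(\partial\omega)^\ell$ takes values in the complex $\Omega^\bullet_{\rm alg}$ of polynomial forms on $\bA$. This is a $\fg$-stable resolution of $E$, and $s_0$ is the identity on $E$. Hence $s_0$ acts on $H_J^\bullet(\fg,\Omega^\bullet_{\rm alg})$ as the inverse of the map induced by $E\to\Omega^\bullet_{\rm alg}$. We can write this inverse down. The algebra $\CE(\fp^C,\Omega^\bullet_{\rm alg})$ is freely generated over $\CE(\fp^C)$ by the $t_i$ and the $\partial t_i$. Setting these equal to zero is a retraction onto $\CE(\fp^C)$ that commutes with $\partial$ and with restriction.

This retraction sends $\omega$ to $\mu_{11}$. So it sends $(\partial\omega)^\ell$ to $\partial\beta$, where
\[\beta=\mu_{11}(\partial\mu_{11})^{\ell-1}.\]
Subtracting the total differential of $\beta$, we find that the image of $[s_{0,\ell}]$ is represented by $\pm\sum_{c\in J}\epsilon_c\,\beta|_{\fp^{\{c\}}}$.

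On $\fp^{\{c\}}$ we have $\partial\mu_{11}=-\sum_{i=2}^c\mu_{1i}\mu_{i1}$. So $\beta$ restricts to zero for $c<\ell$. For $c=\ell$ it is a non-zero multiple of the form $\mu_{11}\prod_{i=2}^\ell\mu_{1i}\mu_{i1}$ on the first block $\gl_\ell$. This form is defined over $\Q$. Over $\mathbb{C}$ it is proportional to the pull-back of the volume form under $U(\ell)\to U(\ell)/U(\ell-1)=S^{2\ell-1}$, whose cohomology class is well known to be non-zero. It vanishes on $\gl_{\ell-1}$, so its class is a non-zero multiple of $x_\ell$. Thus the image of $[s_{0,\ell}]$ is represented on the first page by a non-zero multiple of $\xi_{[1,\ell]}$, and Lemma~\ref{lem: detect} shows that it does not lie in $F^2$.

\textbf{Step 2}: From $(k,\ell)$ to $(k+1,\ell+1)$, where $\ell<r$.

Decompose $s_{k+1}\circ\lambda:\Omega^\bullet\to\cH^{k+1}[1-k]$ by means of $s$. Its component on $\cH^a[-a]$ lies in $\Ext^{a+1-k}(\cH^a,\cH^{k+1})$. By \eqref{equ: Ext HH}, this group is $H^2(\fg)=0$ for $a>k$ and $H^{2(a-k)}(\fg)=0$ for $a<k$. So $s_{k+1}\circ\lambda=\lambda'\circ s_k$ for some $\lambda'\in\Ext^1(\cH^k,\cH^{k+1})$. The sequences \eqref{equ: Euler Q} for $Q=Z$ are subsequences of \eqref{equ: Euler}, and therefore
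\begin{equation}\label{equ: Lefschetz}
s_{k+1,q+1}\circ\lambda=\pm\lambda'\circ s_{k,q}\qquad\text{for }k\leq q<r.
\end{equation}
Taking $q=k$ and evaluating on $\lambda^k$ gives $\lambda'(\lambda^k)=\pm\lambda^{k+1}$ in $H^{k+1}(G,\cH^{k+1})$.

Now put $J=[k+2,\ell]$, which is non-empty. Let $y,y'\in H_J^{2j}(E)$ be the projections of $[s_{k,\ell}]$ and $[s_{k+1,\ell+1}]$. Evaluating \eqref{equ: Lefschetz} with $q=\ell$ on $\lambda^\ell\in H^\ell_J(Z^\ell)$ gives
\[\lambda^{k+1}\cup y'=\pm\lambda'(\lambda^k\cup y)=\pm\lambda^{k+1}\cup y.\]
Hence $y'=\pm y$ by \eqref{equ: Thom}. By induction, $[s_{k,\ell}]$ is represented on the first page by a non-zero multiple of $\xi_{[k+1,\ell]}$. So $y$ is represented by a non-zero multiple of $\sum_{c\in J}\epsilon_c(x_j\otimes1)$. We have $\max J=\ell\geq j$, and $\min J=k+2\leq n-j$ because $\ell\leq n-2$. Lemma~\ref{lem: detect} gives $y\notin F^2$. Thus $y'\notin F^2$, and so $[s_{k+1,\ell+1}]\notin F^2$.
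\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{thm: main}]
By \eqref{equ: HJ} we have $\bD=H_\Delta^{2r}(\Omega^\bullet)$. Put
\[\bD_k=H_\Delta^{2r-k}(\cH^k),\qquad\bD^\ell=H_\Delta^{2r-\ell}(Z^\ell).\]
The splitting $s$ identifies $\bD$ with $\bigoplus_k\bD_k$, and $\varphi=p^k$ on $\bD_k$. By \eqref{equ: Thom}, both $\bD_k$ and $\bD^k$ are identified with $\bE_{[k+1,r]}$. In particular $\bD_r$ and $\bD^r=\Hom(X_\Delta,\Omega^r)$ are lines.

The closed forms make up a subcomplex $\bigoplus_{\ell\geq q}Z^\ell[-\ell]$ of $\sigma_{\geq q}\Omega^\bullet$, with quotient $\bigoplus_{\ell\geq q}B^{\ell+1}[-\ell]$. So Proposition~\ref{prop: acyclic} gives
\[H_\Delta^{2r}(\sigma_{\geq q}\Omega^\bullet)=\bigoplus_{\ell\geq q}\bD^\ell\]
for every $q$. This proves the injectivity in (i) and shows that $\Fil^q\bD=\bigoplus_{\ell\geq q}\bD^\ell$.

The projection $\bD^\ell\to\bD_k$ is zero for $k>\ell$, because negative $\Ext$ groups vanish. It is bijective for $k=\ell$, and it is induced by $s_{k,\ell}$ for $k<\ell$. Hence $\bD_{<q}=\bigoplus_{\ell<q}\bD^\ell$, and $\bD=\Fil^q\bD\oplus\bD_{<q}$. By \eqref{equ: symbol}, the map $\Phi_k$ of Proposition~\ref{prop: criterion} becomes, up to a sign on each summand,
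\begin{align*}
\bE_{[k+2,r]}\oplus\bigoplus_{\ell=k+1}^r\bE_{[\ell+1,r]}&\longrightarrow\bE_{[k+1,r]},\\
(y,(y_\ell)_\ell)&\longmapsto[N_k]\cup y+\sum_\ell[s_{k,\ell}]\cup y_\ell.
\end{align*}
This map is bijective by Propositions~\ref{prop: adjacent} and~\ref{prop: far} and Corollary~\ref{cor: free}. So Proposition~\ref{prop: criterion} applies to $M=\bD$, and (i) follows.

Let $M^\flat\subseteq\bD$ be as in that proposition, and let $u$ span $\Hom(X_\Delta,\Omega^r)$. Composition with $u$ is a morphism of filtered $(\varphi,N)$-modules $u^\ast:\bD^\flat\to\bD$. It sends the natural map $\Omega^r[-r]\to\Omega^\bullet$, which lies in $\Fil^r\bD^\flat$, to a generator of $\Fil^r\bD$. So its image contains $M^\flat$. By Lemma~\ref{lem: Lie}(ii),
\[\dim\bD^\flat=\sum_{k=0}^r\dim\Ext^{r-k}(\Omega^r,\cH^k)\leq\sum_{k=0}^r(r-k+1)=\dim M^\flat.\]
Hence $u^\ast$ maps $\bD^\flat$ bijectively onto $M^\flat$. It matches the filtrations, because $\Fil^0\bD^\flat=\bD^\flat$ and $\Fil^qM^\flat=\Fil^r\bD$ for $1\leq q\leq r$. The remaining assertions of (ii) are contained in Proposition~\ref{prop: criterion}.
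\end{proof}

\begin{thebibliography}{GKRW20}

\bibitem[Ber08]{Ber08} L.~Berger, \emph{\'Equations diff\'erentielles $p$-adiques et $(\varphi,N)$-modules filtr\'es}, Ast\'erisque \textbf{319} (2008).

\bibitem[BH78]{BH78} A.~Borel and G.~Harder, \emph{Existence of discrete cocompact subgroups of reductive groups over local fields}, J.~reine angew.~Math. \textbf{298} (1978).

\bibitem[Bre04]{Bre04} C.~Breuil, \emph{Invariant $\mathscr{L}$ et s\'erie sp\'eciale $p$-adique}, Ann.~Sci.~\'Ec.~Norm.~Sup\'er. \textbf{37} (2004).

\bibitem[BQ24]{BQ24} C.~Breuil and Z.~Qian, \emph{Splitting and making explicit the de Rham complex of the Drinfeld space}, arXiv:2407.06651.

\bibitem[CS74]{CS74} S.-S.~Chern and J.~Simons, \emph{Characteristic forms and geometric invariants}, Ann.~of Math. \textbf{99} (1974).

\bibitem[Dat06]{Dat06} J.-F.~Dat, \emph{Espaces sym\'etriques de Drinfeld et correspondance de Langlands locale}, Ann.~Sci.~\'Ec.~Norm.~Sup\'er. \textbf{39} (2006).

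\bibitem[Dat12]{Dat12} J.-F.~Dat, \emph{Op\'erateur de Lefschetz sur les tours de Drinfeld et Lubin--Tate}, Compos.~Math. \textbf{148} (2012).

\bibitem[Ding19]{Ding19} Y.~Ding, \emph{Simple $\mathcal{L}$-invariants for $\mathrm{GL}_n$}, Trans.~Amer.~Math.~Soc. \textbf{372} (2019).

\bibitem[GKRW20]{GKRW20} S.~Galatius, A.~Kupers and O.~Randal-Williams, \emph{$E_\infty$-cells and general linear groups of infinite fields}, arXiv preprint (2020).

\bibitem[Geh21]{Geh21} L.~Gehrmann, \emph{Automorphic $\mathcal{L}$-invariants for reductive groups}, J.~reine angew.~Math. \textbf{779} (2021).

\bibitem[HS53]{HS53} G.~Hochschild and J.-P.~Serre, \emph{Cohomology of Lie algebras}, Ann.~of Math. \textbf{57} (1953).

\bibitem[Kos50]{Kos50} J.-L.~Koszul, \emph{Homologie et cohomologie des alg\`ebres de Lie}, Bull.~Soc.~Math.~France \textbf{78} (1950).

\bibitem[Kos58]{Kos58} B.~Kostant, \emph{A theorem of Frobenius, a theorem of Amitsur--Levitski and cohomology theory}, J.~Math.~Mech. \textbf{7} (1958).

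\bibitem[Mus78]{Mus78} G.~A.~Mustafin, \emph{Nonarchimedean uniformization}, Math.~USSR Sbornik \textbf{34} (1978).

\bibitem[Or05]{Or05} S.~Orlik, \emph{On extensions of generalized Steinberg representations}, J.~Algebra \textbf{293} (2005); arXiv:math/0402065.

\bibitem[Or08]{Or08} S.~Orlik, \emph{Equivariant vector bundles on Drinfeld's upper half space}, Invent.~Math. \textbf{172} (2008).

\bibitem[OS14]{OS14} S.~Orlik and B.~Schraen, \emph{The Jordan--H\"older series of the locally analytic Steinberg representation}, Doc.~Math. \textbf{19} (2014).

\bibitem[OS15]{OS15} S.~Orlik and M.~Strauch, \emph{On Jordan--H\"older series of some locally analytic representations}, J.~Amer.~Math.~Soc. \textbf{28} (2015).

\bibitem[Qia22]{Qia22} Z.~Qian, \emph{On generalization of Breuil--Schraen's $\mathscr{L}$-invariants to $\mathrm{GL}_n$}, arXiv:2210.01381.

\bibitem[Qia25]{Qia25} Z.~Qian, \emph{On $\mathrm{Ext}^\bullet$ between locally analytic generalized Steinberg with applications}, arXiv:2512.24279.

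\bibitem[Schr10]{Schr10} B.~Schraen, \emph{Repr\'esentations $p$-adiques de $\mathrm{GL}_2(L)$ et cat\'egories d\'eriv\'ees}, Israel J.~Math. \textbf{176} (2010).

\bibitem[Schr11]{Schr11} B.~Schraen, \emph{Repr\'esentations localement analytiques de $\mathrm{GL}_3(\Q_p)$}, Ann.~Sci.~\'Ec.~Norm.~Sup\'er. \textbf{44} (2011).

\bibitem[SS91]{SS91} P.~Schneider and U.~Stuhler, \emph{The cohomology of $p$-adic symmetric spaces}, Invent.~Math. \textbf{105} (1991).

\bibitem[ST05]{ST05} P.~Schneider and J.~Teitelbaum, \emph{Duality for admissible locally analytic representations}, Represent.~Theory \textbf{9} (2005).

\bibitem[Su25]{Su25} B.~Su, \emph{De Rham cohomology of Lubin--Tate spaces and Drinfeld spaces}, arXiv:2503.09352.

\end{thebibliography}

\end{document}
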